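# Mock Theta Functions: A Short Proof of Zwegers' Theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

### Mock θ-functions

Ramanujan's last letter to Hardy lists seventeen $q$-series, which he called mock θ-functions of orders three, five and seven. Watson [14] determined the modular behaviour of the third order functions, but the others resisted his method. Andrews [1] and Hickerson [7] later wrote most of them as sums over cones in indefinite binary lattices, divided by classical θ-functions. Starting from these identities, Zwegers [16] obtained the following result.

**Main theorem.** *Let $F$ be one of the vectors $F_7$, $F_{5,1}$, $F_{5,2}$ (Sections 2.2 and 2.3) formed from the three seventh order functions and the fifth order functions $f_0,f_1,F_0,F_1,\psi_0,\psi_1,\varphi_0,\varphi_1$. Then $F=H+G$, where:*

- *$H$ is a vector-valued real-analytic modular form of weight $1/2$, with the transformation laws given in Theorems 2.3 and 2.5. It has eigenvalue $3/16$ for the Casimir operator*
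$$\Omega=-4y^2\partial_\tau\partial_{\bar\tau}+iy\,\partial_{\bar\tau}+\tfrac3{16}.$$
- *The components of $G$ are the non-holomorphic unary θ-series given in the same theorems. They stay bounded as $\tau$ tends vertically to any rational number.*

The proof in [16] has two halves. The first is a theory of θ-functions for quadratic forms of type $(r-1,1)$. Its convergence proofs use three auxiliary quadratic forms and several case distinctions. The second half specializes this theory to fifteen components, and much of that calculation is left to the reader.

Two shorter routes through the first half are known. One uses the criterion of Vignéras [13]. It needs her theorem and a decay estimate, which in [12] is again derived from the auxiliary forms of [16]. The other, due to Kudla, Livinskyi and Funke (see [6], [9], and [3] for cusps in type $(2,1)$), integrates the Kudla–Millson θ-form along a geodesic. Neither shortens the second half. Zagier [15] surveys that half, and Klein and Kupka [8] carry out similar calculations for other mock θ-functions.

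### This paper

We prove the main theorem, with all transformation matrices and correction terms [16, Propositions 4.5, 4.10, 4.13, 4.14]. As in [16], the identities of Andrews and Hickerson serve as definitions. Apart from these we use only classical analysis and the triple product identity. There are three simplifications.

1. One inequality (Lemma 1.3) gives convergence, continuity in the cone, and the passage to the cusps.
2. One Gaussian integral along a null direction turns the θ-kernel into a function whose modularity is visible (Lemma 1.4).
3. With periodic coefficients in place of characteristics, each transformation matrix is a finite sine transform. The two fifth order families are handled together, and their twelve correction terms come from a single sum.

Section 1 proves the general theorem on indefinite θ-functions [16, Propositions 2.4 and 2.7], cusps included. Section 2 proves the main theorem. Section 3 deduces the theorem on Lerch sums [16, Theorem 1.11], without Mordell integrals. Chapter 3 of [16] plays no part in the main theorem and is not treated.

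All the theorems, and the completion by error functions, are due to Zwegers. Partial Fourier transformation along a null vector is a standard device, see [2]. Sums of a Gaussian divided by a linear form, like the function $K_\tau$ below, were found for completed Lerch sums by Eguchi and Sugawara [5]. Lemma 1.3 is a pointwise counterpart of the geodesic integral. Periodic coefficients are used for these functions in [15], and coefficients of mean zero are used to control radial limits in [10].

For vectors inside the cone, the geodesic argument is about as short as Lemma 1.4 once the Kudla–Millson form is granted. The gain over it lies in needing no such input, in the treatment of the cusps, and in Section 2.

Throughout, $y=\operatorname{Im}\tau>0$, $e(x)=e^{2\pi ix}$ and $q^x=e(x\tau)$.

## 1. Indefinite θ-functions

### 1.1 Definition of θ

Put $E(x)=2\int_0^xe^{-\pi u^2}du$ and $\beta(x)=\int_x^\infty u^{-1/2}e^{-\pi u}du$. For real $x$,
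$$E(x)=\operatorname{sgn}(x)\bigl(1-\beta(x^2)\bigr),\qquad e^{\pi x^2}\beta(x^2)=2\int_0^\infty e^{-\pi u^2-2\pi|x|u}\,du. \tag{1.1}$$
So $e^{\pi x^2}\beta(x^2)$ is at most $1$ and decreases with $|x|$.

Let $A$ be a non-degenerate symmetric integral $r\times r$ matrix. Put $B(\nu,\nu')=\nu^TA\nu'$ and $Q(\nu)=\frac12B(\nu,\nu)$, and assume that $Q$ has type $(r-1,1)$. Let $C_Q$ be one component of $\{Q<0\}$; it is an open convex cone. Let $S_Q$ be the set of primitive integral vectors on its boundary, the *cusps*. Set
$$\rho^c(\nu;\tau)=E\Bigl(B(c,\nu)\sqrt{y/(-Q(c))}\Bigr),\qquad R(c)=\mathbf R^r\qquad(c\in C_Q),$$
$$\rho^c(\nu;\tau)=\operatorname{sgn}B(c,\nu),\qquad R(c)=\{a\in\mathbf R^r: B(c,a)\notin\mathbf Z\}\qquad(c\in S_Q).$$

**Definition 1.1.** Let $c_1,c_2\in C_Q\cup S_Q$, $\rho=\rho^{c_1}-\rho^{c_2}$ and $f_\tau(\nu)=\rho(\nu;\tau)q^{Q(\nu)}$. For $a\in R(c_1)\cap R(c_2)$, $b\in\mathbf R^r$ and $z=a\tau+b$, put
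$$\theta_{a,b}(\tau)=\sum_{\nu\in a+\mathbf Z^r}f_\tau(\nu)\,e(B(\nu,b)),$$
$$\theta(z;\tau)=\theta^{c_1,c_2}(z;\tau)=e\bigl(-Q(a)\tau-B(a,b)\bigr)\theta_{a,b}(\tau)=\sum_{n\in\mathbf Z^r}\rho(n+a;\tau)\,q^{Q(n)}e(B(n,z)).$$

### 1.2 Properties of θ

**Theorem 1.2.** *These series converge absolutely, and the following hold wherever the terms are defined.*

**(1)** $\theta^{c_1,c_2}+\theta^{c_2,c_1}=0$ *and* $\theta^{c_1,c_2}+\theta^{c_2,c_3}+\theta^{c_3,c_1}=0$.

**(2)** $\theta(z+\lambda\tau+\mu;\tau)=e(-Q(\lambda)\tau-B(z,\lambda))\,\theta(z;\tau)$ *for* $\lambda\in\mathbf Z^r$, $\mu\in A^{-1}\mathbf Z^r$.

**(3)** $\theta(-z;\tau)=-\theta(z;\tau)$.

**(4)** $\theta^{c_1,c_2}(z;\tau)$ *is continuous in* $(c_1,c_2)\in C_Q\times C_Q$.

**(5)** *If $c_1,c_3\in C_Q$ and $c_2\in S_Q$, then $c(t)=c_2+tc_3\in C_Q$ for $t>0$, and $\theta^{c_1,c(t)}\to\theta^{c_1,c_2}$ as $t\downarrow0$.*

**(6)** $\theta(z;\tau+1)=\theta(z+\frac12A^{-1}A^*;\tau)$, *where* $A^*=(A_{11},\dots,A_{rr})^T$.

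**(7)** *If $a,b\in R(c_1)\cap R(c_2)$, then, with $p$ running over $A^{-1}\mathbf Z^r/\mathbf Z^r$,*
$$\theta_{a,b}(-1/\tau)=\frac{i(-i\tau)^{r/2}}{\sqrt{-\det A}}\,e(B(a,b))\sum_p\theta_{b+p,-a}(\tau). \tag{1.2}$$
*Equivalently, for $z=b\tau-a$,*
$$\theta\Bigl(\frac z\tau;-\frac1\tau\Bigr)=\frac{i(-i\tau)^{r/2}}{\sqrt{-\det A}}\sum_pe\bigl(Q(z+p\tau)/\tau\bigr)\,\theta(z+p\tau;\tau).$$

The proof rests on two lemmas. For $c\in C_Q$ let
$$Q_c(\nu)=Q(\nu)-\frac{B(c,\nu)^2}{2Q(c)}.$$
This is $Q$ with its sign reversed on the line $\mathbf Rc$, so it is positive definite.

**Lemma 1.3.** *Let $c_1,c_2\in C_Q$. For every $\nu$ there is a point $c$ on the segment $[c_1,c_2]$ with*
$$|f_\tau(\nu)|\le2e^{-2\pi yQ_c(\nu)}.$$

**Proof:** Put $u(c)=B(c,\nu)\sqrt{y/(-Q(c))}$, and choose $c$ on the segment with $|u(c)|$ minimal. If $u(c)=0$, we use $|\rho|\le2$. Otherwise $u$ has constant sign on the segment, so
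$$|\rho|=\bigl|\beta(u(c_1)^2)-\beta(u(c_2)^2)\bigr|\le\beta(u(c)^2).$$
In both cases $|\rho|\le2e^{-\pi u(c)^2}$ by (1.1). Finally, $\pi u(c)^2+2\pi yQ(\nu)=2\pi yQ_c(\nu)$. ∎

If $c_1,c_2$ stay in a compact subset of $C_Q$, then so does $c$. Hence, for some $\epsilon>0$,
$$|f_\tau(\nu)|\le2e^{-\epsilon y|\nu|^2}. \tag{1.3}$$

Now let $W$ be a plane that meets $C_Q$. Then $Q$ has type $(1,1)$ on $W$ and is positive definite on $W^\perp$. So there are linear coordinates $\nu=(x,w,\nu')\in\mathbf R\times\mathbf R\times\mathbf R^{r-2}$ with
$$Q=xw+\tfrac12|\nu'|^2,\qquad W=\{\nu'=0\},\qquad C_Q\cap W=\{x>0>w,\ \nu'=0\}.$$
Each $c\in C_Q\cap W$ is a positive multiple of $(s,-1/s,0)$ for a unique $s>0$, and then
$$\rho^c=E\bigl(\sqrt y\,(sw-x/s)\bigr),\qquad 2Q_c=s^2w^2+x^2/s^2+|\nu'|^2. \tag{1.4}$$

**Lemma 1.4.** *For $c_1,c_2\in C_Q$ and $\tilde\nu\in\mathbf R^r$,*
$$\int_{\mathbf R^r}f_\tau(\nu)\,e(B(\nu,\tilde\nu))\,d\nu=\frac{i(-i\tau)^{-r/2}}{\sqrt{-\det A}}\,f_{-1/\tau}(\tilde\nu).$$

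**Proof:** If $c_1,c_2$ are proportional, then $f_\tau=0$. Otherwise we use the coordinates above for their span, in which they have parameters $s_1,s_2$. Then $f_\tau=g_\tau(x,w)\,q^{|\nu'|^2/2}$ with $g_\tau=\rho\,q^{xw}$.

Fix $x,\xi\in\mathbf R$ and put $\zeta=x\tau+\xi$. Since $\zeta-2ixy=\bar\zeta$, the Gaussian integral gives
$$\int_{\mathbf R}\partial_wE\bigl(\sqrt y(sw-x/s)\bigr)\,e(\zeta w)\,dw=2e(\zeta x/s^2)\,e^{-\pi\zeta^2/(s^2y)}=2e^{-\pi|\zeta|^2/(s^2y)}.$$
By (1.1), $\rho$ has Gaussian decay in $w$. So we may integrate by parts, and we get
$$\int_{\mathbf R}g_\tau(x,w)\,e(\xi w)\,dw=K_\tau(x\tau+\xi),\qquad K_\tau(\zeta):=\frac{i}{\pi\zeta}\Bigl(e^{-\pi|\zeta|^2/(s_1^2y)}-e^{-\pi|\zeta|^2/(s_2^2y)}\Bigr). \tag{1.5}$$
By continuity this also holds at $\zeta=0$, with $K_\tau(0)=0$.

Put $\tau'=-1/\tau$. As $\operatorname{Im}\tau'=y/|\tau|^2$, we have $K_\tau(\tau\zeta)=\tau^{-1}K_{\tau'}(\zeta)$. Therefore
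$$\iint g_\tau(x,w)\,e(x\tilde w+\tilde xw)\,dw\,dx=\frac1\tau\int K_{\tau'}(-\tilde x\tau'+x)\,e(x\tilde w)\,dx=\frac1\tau\,g_{\tau'}(-\tilde x,-\tilde w).$$
The last step is Fourier inversion of (1.5) at $\tau'$. Since $g_{\tau'}$ is odd, the result is $-\tau^{-1}g_{\tau'}(\tilde x,\tilde w)$.

The integral over $\nu'$ equals $(-i\tau)^{1-r/2}e(\tau'|\tilde\nu'|^2/2)$, and $d\nu=dx\,dw\,d\nu'/\sqrt{-\det A}$. Multiplying these factors gives the formula. ∎

**Proof of Theorem 1.2:** For $c_1,c_2\in C_Q$, absolute convergence and (4) follow from (1.3).

(5) Choose the coordinates for the span of $c_2$ and $c_3$ so that $c_2=(1,0,0)$. Then $c(t)\in C_Q$, and its parameter increases from the parameter $s_3$ of $c_3$ to $\infty$ as $t$ decreases from $\infty$ to $0$. On $a+\mathbf Z^r$ the coordinate $w=B(c_2,\nu)$ satisfies $|w|\ge\delta$, where $\delta>0$ is the distance from $B(c_2,a)$ to $\mathbf Z$. So $\rho^{c(t)}\to\operatorname{sgn}w=\rho^{c_2}$ there. Moreover, for all $s\ge s_3$,
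$$s^2w^2+x^2/s^2\ \ge\ \tfrac12s^2w^2+|xw|\ \ge\ \tfrac12s_3^2w^2+\delta|x|.$$
By Lemma 1.3 and (1.4), the terms of $\theta_{a,b}^{c_3,c(t)}$ are bounded by
$$2\exp\bigl(-\pi y(\tfrac12s_3^2w^2+\delta|x|+|\nu'|^2)\bigr).$$
This bound is summable and independent of $t$. By dominated convergence, $\theta^{c_3,c_2}$ converges absolutely and is the limit of $\theta^{c_3,c(t)}$.

Writing $\rho^{c_1}-\rho^{c_2}=(\rho^{c_1}-\rho^{c_3})+(\rho^{c_3}-\rho^{c_2})$ now gives (5), (1), and absolute convergence for every pair.

(2), (3), (6) For (2), shift $n$ by $\lambda$. For (3), replace $n$ by $-n$. For (6), note that $Q(n)\equiv\frac12n^TA^*\pmod 1$.

(7) Let $c_1,c_2\in C_Q$. By (1.3) and Lemma 1.4, the function $f_{-1/\tau}(\nu)e(B(\nu,b))$ and its Fourier transform both have Gaussian decay. Poisson summation over $a+\mathbf Z^r$ gives
$$\theta_{a,b}(-1/\tau)=\frac{i(-i\tau)^{r/2}}{\sqrt{-\det A}}\sum_{p\in A^{-1}\mathbf Z^r}f_\tau(b+p)\,e(-B(p,a)),$$
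which is (1.2). If $c_1$ or $c_2$ is a cusp, approximate it as in (5) and take the limit on both sides. The second form follows by inserting Definition 1.1. ∎

## 2. Mock θ-functions

### 2.1 General results

Take $A=\operatorname{diag}(N,-M)$, $c_1=(M,N)$, $c_2=(-M,N)$ and $\nu=(m/N,l/M)$ with $m,l\in\mathbf Z$. Three cases will occur. In each of them,
$$Q=\frac{m^2}{2N}-\frac{l^2}{2M}=\frac{(m-l)^2}{2(N-M)}-\frac{\lambda^2}{L},$$
with $\lambda$ and $L$ as follows.

| $(N,M)$ | $\lambda$ | $L$ |
|---|---|---|
| $(14,2)$ | $m-7l$ | $168$ |
| $(20,8)$ | $2m-5l$ | $240$ |
| $(20,12)$ | $3m-5l$ | $240$ |

Let $\lambda'$ arise from $\lambda$ by $l\mapsto-l$. Then
$$\rho=E\bigl(2\lambda\sqrt{y/L}\bigr)+E\bigl(2\lambda'\sqrt{y/L}\bigr).$$
Let $\Phi(m,l)$ be odd of period $N$ in $m$, and even of period $M$ in $l$. We define
$$\Theta_\Phi=\sum_{m,l}\Phi\,\rho\,q^Q,\qquad\Theta^+_\Phi=\sum_{m,l}\Phi\,(\operatorname{sgn}\lambda+\operatorname{sgn}\lambda')\,q^Q,\qquad r_\lambda=\operatorname{sgn}(\lambda)\,\beta(4\lambda^2y/L)\,q^{-\lambda^2/L}.$$
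By (1.1), $|r_\lambda|\le e^{-2\pi\lambda^2y/L}$.

For $P$ odd of period $N$ and $D$ even of period $M$, put
$$P^*(m)=\frac1{\sqrt N}\sum_{n\bmod N}P(n)\sin\frac{2\pi mn}N,\qquad D^*(l)=\frac1{\sqrt M}\sum_{n\bmod M}D(n)\cos\frac{2\pi ln}M.$$
We write $\Phi^*$ for the result of applying both transforms to $\Phi$.

**Proposition 2.1.** *We have*

**(1)** $\Theta_\Phi(\tau+1)=\Theta_{e(Q)\Phi}(\tau)$,

**(2)** $\Theta_\Phi(-1/\tau)=-i\tau\,\Theta_{\Phi^*}(\tau)$,

**(3)** $\displaystyle\Theta_\Phi=\Theta_\Phi^+-2\sum_{m,l}\Phi(m,l)\,r_\lambda\,q^{(m-l)^2/(2N-2M)}$, *and all the series converge absolutely.*

**Proof:** (1) This holds term by term.

(2) $\Theta_\Phi$ is the sum of $\Phi(m,l)\theta_{a,0}$ over $a=(m/N,l/M)$ modulo $\mathbf Z^2$. By (1.2),
$$\theta_{a,0}(-1/\tau)=\frac{\tau}{\sqrt{NM}}\sum_pe(-B(p,a))\,\theta_{p,0}(\tau).$$
By the parity of $\Phi$, the sum of $\Phi(m,l)e(-B(p,a))$ over $a$ is $-i\sqrt{NM}\,\Phi^*$, evaluated at $p$.

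(3) Insert (1.1). The two series containing $\beta$ converge absolutely by the bound on $r_\lambda$, and $l\mapsto-l$ shows that they are equal. ∎

**Proposition 2.2.** *Let $\kappa:\mathbf Z\to\mathbf C$ be odd and periodic, and let $G=\sum_\lambda\kappa(\lambda)r_\lambda$. Then*

**(1)** *$G$ is real-analytic and $\Omega G=\frac3{16}G$,*

**(2)** *for each $\xi\in\mathbf Q$, $G(\xi+iy)$ is bounded for $y>0$.*

**Proof:** (1) The series and its derivatives converge locally uniformly. We have
$$\sqrt y\,\partial_{\bar\tau}r_\lambda=-i\lambda L^{-1/2}e(-\lambda^2\bar\tau/L),$$
which is antiholomorphic. Since $\Omega=\frac3{16}-4y^{3/2}\partial_\tau\sqrt y\,\partial_{\bar\tau}$, we get $\Omega G=\frac3{16}G$. This equation is elliptic with analytic coefficients, so $G$ is real-analytic.

(2) With $x_\lambda=2\lambda\sqrt{y/L}$,
$$G(\xi+iy)=2\sum_{\lambda>0}\kappa(\lambda)e(-\lambda^2\xi/L)\cdot\beta(x_\lambda^2)e^{\pi x_\lambda^2/2}.$$
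The first factor is odd and periodic in $\lambda$, so its partial sums are bounded. By (1.1), the second factor is at most $1$ and decreases to $0$. Partial summation gives a bound independent of $y$. ∎

We also need two classical facts. Let $\eta=q^{1/24}(q;q)_\infty$. Let $\chi$ be the function with $\chi(\pm(1+6j))=(-1)^j$ that vanishes elsewhere. Euler's pentagonal number theorem says $\eta=\frac12\sum_l\chi(l)q^{l^2/24}$, and it gives
$$\sum_{t\in\mathbf Z}(-1)^tq^{(p+6t)^2/24}=\chi(p)\,\eta\qquad(p\text{ odd}). \tag{2.1}$$
(If $3\mid p$, the terms cancel in pairs.) Next, for $D$ even of period $M$, Poisson summation gives
$$\sum_lD(l)\,e\bigl(-l^2/(2M\tau)\bigr)=\sqrt{-i\tau}\,\sum_lD^*(l)\,q^{l^2/2M}. \tag{2.2}$$
For $M=12$ we have $\chi^*=\chi$, so $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$.

### 2.2 The seventh order functions

We index the components of
$$F_7=\bigl(q^{-1/168}\mathcal F_0(q),\ q^{47/168}\mathcal F_2(q),\ q^{-25/168}\mathcal F_1(q)\bigr)$$
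by $j=1,3,5$. Hickerson's identities [7, p. 666] read
$$\eta F_{7,j}=q^{j^2/28}\Bigl(\sum_{r,s\ge0}-\sum_{r,s<0}\Bigr)(-1)^{r+s}q^{\frac32r^2+4rs+\frac32s^2+\frac j2(r+s)}. \tag{2.3}$$
Let $\varepsilon_j(m)=\pm1$ for $m\equiv\pm j\pmod{14}$, and $\varepsilon_j(m)=0$ otherwise. With $(N,M)=(14,2)$, put
$$\Phi_j(m,l)=(-1)^l\varepsilon_j(m+7l),\qquad H_{7,j}=\frac{\Theta_{\Phi_j}}{4\eta},\qquad G_{7,j}=\frac12\sum_\lambda\varepsilon_j(\lambda)\chi(\lambda)\,r_\lambda.$$

**Theorem 2.3.** *We have*

**(1)** $F_7=H_7+G_7$,

**(2)** $H_{7,j}(\tau+1)=e\bigl(\frac{j^2}{28}-\frac1{24}\bigr)H_{7,j}(\tau)$,

**(3)** $\displaystyle H_{7,j}(-1/\tau)=\sqrt{-i\tau}\,\frac2{\sqrt7}\sum_{k=1,3,5}\sin\frac{\pi jk}7\,H_{7,k}(\tau)$.

**Proof:** (1) The support of $\Phi_j$ consists of the points $(m,l)=(j+7r+7s,\ r-s)$ and their images under $m\mapsto-m$. At the former points, $\lambda'=j+14r$, $\lambda=j+14s$, $\Phi_j=(-1)^{r+s}$, and $Q$ is the total exponent in (2.3). Hence $\Theta^+_{\Phi_j}=4\eta F_{7,j}$.

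The points with a given $\lambda$ are $(\lambda+7t,t)$. There $\Phi_j=(-1)^t\varepsilon_j(\lambda)$ and $m-l=\lambda+6t$. By (2.1), the sum in Proposition 2.1(3) equals $\eta\sum_\lambda\varepsilon_j(\lambda)\chi(\lambda)r_\lambda$.

(2) On the support of $\Phi_j$ we have $Q\equiv j^2/28\pmod1$.

(3) Modulo $(14,2)$, the function $\Phi_j$ is $\pm1$ at $(\pm j,0)$, is $\mp1$ at $(7\pm j,1)$, and vanishes elsewhere. So
$$\Phi_j^*(m,l)=\frac{1-(-1)^{m+l}}{\sqrt7}\sin\frac{\pi jm}7=\frac2{\sqrt7}\sum_{k=1,3,5}\sin\frac{\pi jk}7\,\Phi_k(m,l).$$
Now apply Proposition 2.1(2). ∎

### 2.3 The fifth order functions

The two vectors are
$$F_{5,1}=\begin{pmatrix}q^{-1/60}f_0(q)\\ q^{11/60}f_1(q)\\ q^{-1/240}(F_0(q^{1/2})-1)\\ q^{71/240}F_1(q^{1/2})\\ q^{-1/240}(F_0(-q^{1/2})-1)\\ q^{71/240}F_1(-q^{1/2})\end{pmatrix},\qquad F_{5,2}=\begin{pmatrix}2q^{-1/60}\psi_0(q)\\ 2q^{11/60}\psi_1(q)\\ q^{-1/240}\varphi_0(-q^{1/2})\\ -q^{-49/240}\varphi_1(-q^{1/2})\\ q^{-1/240}\varphi_0(q^{1/2})\\ q^{-49/240}\varphi_1(q^{1/2})\end{pmatrix}.$$
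We attach the following data to their components, and omit the index $\alpha$ when it is fixed.

| $\alpha$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $k$ | 1 | 3 | 2 | 4 | 2 | 4 |
| $\sigma$ | $+1$ | $+1$ | $-1$ | $-1$ | $+1$ | $+1$ |
| $h$ | 0 | 0 | 1 | 1 | 1 | 1 |
| $\omega$ | 2 | 2 | 1 | 1 | 1 | 1 |

Define an odd function $P_\alpha$ of period $20$ and an even function $D_\alpha$ of period $8$ by
$$P_\alpha(\pm(k+10n))=\pm\sigma^n,\qquad D_\alpha(\pm(h+4j))=\omega(-\sigma)^j,$$
with value $0$ elsewhere. Put $\vartheta_\alpha=\frac12\sum_lD_\alpha(l)q^{l^2/16}$. The triple product identity gives
$$\vartheta_1=\vartheta_2=\frac{(q;q)_\infty}{(-q;q)_\infty},\qquad \vartheta_\alpha=q^{1/16}\frac{(q;q)_\infty}{(-\sigma q^{1/2};q)_\infty}\quad(\alpha\ge3).$$
In particular $\vartheta_\alpha$ has no zeros. The analogue of (2.1) is
$$\sum_{t\in\mathbf Z}(-\sigma)^tq^{(l+4t)^2/16}=\frac{D_\alpha(l)}{\omega}\,\vartheta_\alpha\qquad(l\equiv h\bmod2). \tag{2.4}$$
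(If $h=0$ and $l\equiv2\bmod4$, the terms cancel in pairs.)

To state Andrews' identities, let
$$t_1(n,j)=\sigma^n(-\sigma)^jq^{\frac{(k+10n)^2}{40}-\frac{(h+4j)^2}{16}},\qquad t_2(n,j)=\sigma^n(-1)^jq^{\frac{(k+10n)^2}{40}-\frac{(1+6j)^2}{24}},$$
$$U(t)=\sum_{n\ge0}\sum_{|j|\le n}\bigl(t(n,j)-t(-n-1,j)\bigr).$$
The identities [1], in the corrected form of [16, §4.4], say that
$$F_{5,1,\alpha}=\frac{U(t_1)}\eta\quad(\alpha\ne3,5),\qquad F_{5,1,\alpha}=\frac{U(t_1)}\eta-q^{-1/240}\quad(\alpha=3,5),$$
$$F_{5,2,\alpha}=\frac{\omega\,U(t_2)}{\vartheta_\alpha}\quad(\alpha\ne1),\qquad F_{5,2,1}=\frac2{\vartheta_1}\sum_{n\ge1}\sum_{j=-n}^{n-1}\bigl(t_2(n,j)-t_2(-n,j)\bigr).$$
The last one is quoted in the form [4, (6.13)]. To compare the others with their printed form, note that $t(-n-1,j)=\sigma q^{(5-k)(n+1/2)}t(n,j)$. For $F_0$ and $F_1$, note also that the numbers $2j^2+j$ with $|j|\le n$ are the triangular numbers $j(j+1)/2$ with $0\le j\le2n$.

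Below, $P\otimes D$ denotes $P(m)D(l)$. We take $(N,M)=(20,8)$ for $P_\alpha\otimes D_\alpha$, and $(20,12)$ for $P_\alpha\otimes\chi$.

**Lemma 2.4.** *We have $F_{5,1,\alpha}=\Theta^+_{P_\alpha\otimes D_\alpha}/(8\eta)$ and $F_{5,2,\alpha}=\omega\,\Theta^+_{P_\alpha\otimes\chi}/(8\vartheta_\alpha)$.*

**Proof:** Put $(t,u)=(t_1,h/4)$ in the first case and $(t,u)=(t_2,1/6)$ in the second. The four sign choices in $(\pm m,\pm l)$ contribute equally, so
$$\tfrac18\Theta^+=\sum_{n,j}\tfrac12\Bigl(\operatorname{sgn}\bigl(n+j+\tfrac k{10}+u\bigr)+\operatorname{sgn}\bigl(n-j+\tfrac k{10}-u\bigr)\Bigr)\,t(n,j).$$
If $k/10>u$, the weight is $1$ for $n\ge|j|$, is $-1$ for $n<-|j|$, and is $0$ otherwise. The sum is then $U(t)$.

If $k/10<u$, the weight on the diagonal $n=j$ drops by $1$. In the first case this happens for $\alpha=3,5$, where $\sum_nt_1(n,n)=q^{-1/240}\eta$ by (2.1). In the second case it happens for $\alpha=1$, and gives the range of summation in $F_{5,2,1}$. ∎

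Accordingly we define
$$H_{5,1,\alpha}=\frac{\Theta_{P_\alpha\otimes D_\alpha}}{8\eta},\qquad H_{5,2,\alpha}=\frac{\omega\,\Theta_{P_\alpha\otimes\chi}}{8\vartheta_\alpha},\qquad G_{5,\alpha}=\frac14\sum_\lambda\kappa_\alpha(\lambda)\,r_\lambda,$$
where
$$\kappa_\alpha(\lambda)=\sum_{\substack{(m,l)\in\mathbf Z^2/\mathbf Z(10,4)\\ 2m-5l=\lambda}}P_\alpha(m)\,D_\alpha(l)\,\chi(m-l).$$
The step $(10,4)$ multiplies the three factors by $\sigma$, $-\sigma$ and $-1$, so this two-term sum is well defined. It is odd in $\lambda$ and has period $120$.

Let $\alpha\mapsto\bar\alpha$ be the permutation $(3\,5)(4\,6)$. Write $\alpha\sim\alpha'$ if $\sigma_\alpha=(-1)^{k_{\alpha'}}$ and $\sigma_{\alpha'}=(-1)^{k_\alpha}$. This relation pairs $\{1,2\}$ with $\{3,4\}$, and $\{5,6\}$ with itself.

**Theorem 2.5.** *Let $H$ be $H_{5,1}$ or $H_{5,2}$. We have*

**(1)** $F_{5,1}=H_{5,1}+G_5$ *and* $F_{5,2}=H_{5,2}-G_5$,

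**(2)** $H_\alpha(\tau+1)=e\bigl(\frac{k^2}{40}-\frac{h^2}{16}-\frac1{24}\bigr)H_{\bar\alpha}(\tau)$,

**(3)** $\displaystyle H_\alpha(-1/\tau)=\sqrt{-i\tau}\,\frac2{\sqrt5}\sum_{\alpha'\sim\alpha}\sqrt{\frac{\omega_\alpha}{\omega_{\alpha'}}}\,\sin\frac{\pi k_\alpha k_{\alpha'}}{10}\,H_{\alpha'}(\tau)$.

*In particular, the holomorphic vector $F_{5,1}+F_{5,2}$ satisfies (2) and (3).*

**Proof:** (1) We use Proposition 2.1(3) and Lemma 2.4, and sum first along the lines on which $\lambda$ is constant.

For $P_\alpha\otimes D_\alpha$, the step $(10,4)$ fixes $\lambda=2m-5l$, changes the sign of the coefficient, and adds $6$ to the odd number $m-l$. By (2.1),
$$F_{5,1,\alpha}-H_{5,1,\alpha}=\frac14\sum_{(m,l)\bmod(10,4)}P_\alpha(m)D_\alpha(l)\chi(m-l)\,r_{2m-5l}=G_{5,\alpha}.$$

For $P_\alpha\otimes\chi$, call the variables $(m,p)$. The step $(10,6)$ fixes $\lambda=3m-5p$, multiplies the coefficient by $-\sigma$, and adds $4$ to $m-p\equiv h\pmod 2$. By (2.4),
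$$F_{5,2,\alpha}-H_{5,2,\alpha}=\frac14\sum_{(m,p)\bmod(10,6)}P_\alpha(m)\chi(p)D_\alpha(m-p)\,r_{3m-5p}.$$
The substitution $p=m-l$ turns this into the previous sum, with $r_{5l-2m}=-r_{2m-5l}$ in place of $r_{2m-5l}$. So it equals $-G_{5,\alpha}$.

(2) Apply Proposition 2.1(1) and the identities
$$e\bigl(\tfrac{m^2}{40}\bigr)P_\alpha=e\bigl(\tfrac{k^2}{40}\bigr)P_{\bar\alpha},\qquad e\bigl(\pm\tfrac{l^2}{16}\bigr)D_\alpha=e\bigl(\pm\tfrac{h^2}{16}\bigr)D_{\bar\alpha},\qquad e\bigl(\pm\tfrac{l^2}{24}\bigr)\chi=e\bigl(\pm\tfrac1{24}\bigr)\chi.$$
The minus signs serve for the numerators and the plus signs for the denominators.

(3) Summing over the four points $\pm k,\pm(k+10)$ modulo $20$, we find
$$P_\alpha^*(m)=\frac{1+\sigma(-1)^m}{\sqrt5}\sin\frac{\pi km}{10}=\frac2{\sqrt5}\sum_{\alpha'\sim\alpha}\sin\frac{\pi k_\alpha k_{\alpha'}}{10}\,P_{\alpha'}(m).$$
For the second equality, note that the middle expression is odd, is supported where $(-1)^m=\sigma$, and is multiplied by $(-1)^k$ under $m\mapsto m+10$. It also vanishes at $m=0,5$. So it suffices to compare the two sides at $m=k_{\alpha'}$.

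Likewise $D_1^*=\sqrt2D_3$, $D_3^*=D_1/\sqrt2$ and $D_5^*=D_5$. By (2.2), for $\alpha'\sim\alpha$,
$$D_\alpha^*=\sqrt{\omega_\alpha/\omega_{\alpha'}}\,D_{\alpha'},\qquad\vartheta_\alpha(-1/\tau)=\sqrt{-i\tau}\,\sqrt{\omega_\alpha/\omega_{\alpha'}}\,\vartheta_{\alpha'}(\tau).$$
Now apply Proposition 2.1(2). For $H_{5,1}$, the factor $\sqrt{\omega_\alpha/\omega_{\alpha'}}$ comes from $D_\alpha^*$. For $H_{5,2}$, we have $\chi^*=\chi$, and the same factor comes from $\omega_\alpha/\vartheta_\alpha$. ∎

**Proof of the main theorem:** Theorems 2.3 and 2.5 give the decompositions and the transformation laws. Every component of $G$ has the form treated in Proposition 2.2, so it is bounded on vertical lines over rational points. Since $F$ is holomorphic, $H=F-G$ is real-analytic and $\Omega H=\frac3{16}H$. Finally, $G\to0$ as $y\to\infty$, so $H$ grows at most like a power of $|q|^{-1}$. ∎

## 3. Lerch sums

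Let $\vartheta(z)=\sum_{\nu\in\frac12+\mathbf Z}q^{\nu^2/2}e(\nu(z+\frac12))$. We use the following classical facts (see [11]). The function $\vartheta$ is odd, and its zeros are simple and form the lattice $\Lambda=\mathbf Z\tau+\mathbf Z$. For $m,n\in\mathbf Z$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbf Z)$,
$$\vartheta(z+m\tau+n)=(-1)^{m+n}e(-\tfrac12m^2\tau-mz)\,\vartheta(z), \tag{3.1}$$
$$\vartheta\bigl(\tfrac z{c\tau+d};\gamma\tau\bigr)=v_\eta(\gamma)^3(c\tau+d)^{1/2}e\bigl(\tfrac{cz^2}{2(c\tau+d)}\bigr)\vartheta(z;\tau), \tag{3.2}$$
where $v_\eta$ is the multiplier of $\eta$. For $u,v\notin\Lambda$, put $\tilde\mu(u,v)=\mu(u,v)+\frac i2R(u-v)$, where
$$\mu(u,v)=\frac{e(u/2)}{\vartheta(v)}\sum_{n\in\mathbf Z}\frac{(-1)^nq^{(n^2+n)/2}e(nv)}{1-q^ne(u)},$$
$$R(u)=\sum_{\nu\in\frac12+\mathbf Z}\Bigl(\operatorname{sgn}\nu-E\bigl((\nu+\tfrac{\operatorname{Im}u}y)\sqrt{2y}\bigr)\Bigr)(-1)^{\nu-\frac12}q^{-\nu^2/2}e(-\nu u).$$
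By (1.1), the last series converges absolutely and locally uniformly. It is even in $u$.

**Theorem 3.1.** *For $k,l,m,n\in\mathbf Z$ and $\gamma\in\mathrm{SL}_2(\mathbf Z)$ we have*

**(1)** $\tilde\mu(u+k\tau+l,v+m\tau+n)=(-1)^{k+l+m+n}e\bigl(\frac12(k-m)^2\tau+(k-m)(u-v)\bigr)\tilde\mu(u,v)$,

**(2)** $\tilde\mu\bigl(\frac u{c\tau+d},\frac v{c\tau+d};\gamma\tau\bigr)=v_\eta(\gamma)^{-3}(c\tau+d)^{1/2}e\bigl(-\frac{c(u-v)^2}{2(c\tau+d)}\bigr)\tilde\mu(u,v;\tau)$,

**(3)** $\tilde\mu(-u,-v)=\tilde\mu(v,u)=\tilde\mu(u,v)$,

**(4)** $\displaystyle\tilde\mu(u+z,v+z)-\tilde\mu(u,v)=\frac{\vartheta'(0)\,\vartheta(u+v+z)\,\vartheta(z)}{2\pi i\,\vartheta(u)\vartheta(v)\vartheta(u+z)\vartheta(v+z)}$ *for* $u+z,v+z\notin\Lambda$,

**(5)** *$u\mapsto\tilde\mu(u,v)$ is singular exactly on $\Lambda$, and $u\,\tilde\mu(u,v)\to-1/(2\pi i\,\vartheta(v))$ as $u\to0$.*

**Proof:** Put $z=(u,v-u)$, $(a_1,a_2)=\operatorname{Im}z/y$ and $J(z;\tau)=\vartheta(v)\tilde\mu(u,v)$. By continuity it suffices to prove (1) and (2) when neither real coordinate of $u$ in the basis $\tau,1$ is an integer. Then
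$$\frac1{1-q^ne(u)}=\frac12\sum_{\nu\in\frac12+\mathbf Z}\bigl(\operatorname{sgn}(n+a_1)+\operatorname{sgn}\nu\bigr)\bigl(q^ne(u)\bigr)^{\nu-\frac12}.$$
In $\frac i2\vartheta(v)R(v-u)$, write the summation index of $\vartheta$ as $\nu+n$. The terms with $\operatorname{sgn}\nu$ cancel, and we are left with
$$J=\frac12\sum_{n,\nu}\Bigl(\operatorname{sgn}(n+a_1)+E\bigl((\nu+a_2)\sqrt{2y}\bigr)\Bigr)(-1)^nq^{n^2/2+n\nu}e(nv+\nu u). \tag{3.3}$$
In other words,
$$J(z;\tau)=\tfrac12e(u/2)\,\theta(z+\delta\tau+\delta;\tau)$$
for $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, $c_1=(0,1)\in S_Q$, $c_2=(-1,1)\in C_Q$ and $\delta=(0,\frac12)$. Note that $2Q(z)=v^2-(u-v)^2$, $Q(\delta)=0$ and $B(z,\delta)=u/2$.

(1) For $\lambda,\lambda'\in\mathbf Z^2$, Theorem 1.2(2) gives
$$J(z+\lambda\tau+\lambda')=(-1)^{\lambda_1+\lambda'_1}e(-Q(\lambda)\tau-B(z,\lambda))J(z).$$
Take $\lambda=(k,m-k)$ and $\lambda'=(l,n-l)$, and divide by (3.1).

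(2) By (3.3), $J$ is invariant under $\tau\mapsto\tau+1$. Since $\det A=-1$, Theorem 1.2(7) gives
$$J\bigl(\tfrac z\tau;-\tfrac1\tau\bigr)=\tfrac12e\bigl(\tfrac u{2\tau}\bigr)\,\tau\,e\bigl(Q(z+\delta\tau-\delta)/\tau\bigr)\,\theta(z+\delta\tau-\delta;\tau)=\tau\,e(Q(z)/\tau)\,J(z;\tau),$$
where we used $2\delta\in\mathbf Z^2$. These two substitutions generate $\mathrm{SL}_2(\mathbf Z)$. So $J$ transforms under $\gamma$ with the factor $(c\tau+d)\,e(cQ(z)/(c\tau+d))$. Divide by (3.2).

(5) This follows from the term $n=0$ of $\mu$, together with (1).

(4) We use the classical argument, as in [16], with $z$ now a scalar. By continuity we may assume $u-v\notin\Lambda$. Both sides are elliptic functions of $z$ that vanish at $0$ and have at most simple poles, at $-u$ and $-v$ modulo $\Lambda$. At $-u$ both have residue $-1/(2\pi i\,\vartheta(v-u))$. Their difference has at most one simple pole modulo $\Lambda$, so it is constant, and hence zero.

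(3) By (3.3), $J$ is odd, so $\tilde\mu$ is even. Now take $z=-u-v$ in (4). ∎
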